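\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem*{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\begin{document}

\title{A short solution of the Hurwitz problem\\ for Laurent polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $f$ be a rational function of degree $n$ with critical values
$z_1,\dots,z_q$ on the Riemann sphere. The multiplicities of $f$ over $z_i$
form a partition $\Pi_i$ of $n$. Define the \emph{defect} $v(A)$ of a
partition $A$ of $n$ as $n$ minus the number of its parts. Then all
$v(\Pi_i)$ are positive, and the Riemann--Hurwitz formula reads
\begin{equation}\label{rh}
v(\Pi_1)+\dots+v(\Pi_q)=2n-2.
\end{equation}
Any collection $\Pi=(\Pi_1,\dots,\Pi_q)$ of partitions of $n$ with these two
properties is called a \emph{passport}, and a passport which comes from a
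rational function is called \emph{realizable}. The question of which passports
are realizable originates in the work of Hurwitz \cite{hu}.

If $\Pi_q=\{n\}$, which is the case of polynomials, there is no obstruction
\cite{t}. Laurent polynomials correspond to \emph{Laurent passports}, those
with $\Pi_q=\{s,n-s\}$, $0<s<n$. Here $q\geq3$ by \eqref{rh}, and obstructions
do occur. After partial results of Edmonds, Kulkarni and Stong \cite{eks} and
of Pervova and Petronio \cite{pp}, all of them were found by Pakovich
\cite{p}. The purpose of this paper is to give a short proof of his theorem.

\begin{main}[Pakovich]
A Laurent passport fails to be realizable if and only if $q=3$ and, up to
interchanging $\Pi_1$ and $\Pi_2$, it has one of the following forms, in which
$d\geq3$:
\begin{enumerate}
\item[1)] $\{l,\dots,l\}$, $\{1,\dots,1,d\}$, $\{s,n-s\}$, with $l\geq2$ and
$l\mid s$;
\item[2)] $\{2,\dots,2\}$, $\{2,\dots,2\}$, $\{s,n-s\}$, with $s\neq n/2$;
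\item[3)] $\{2,\dots,2\}$, $\{1,\dots,1,d-1,d\}$, $\{2d-3,n-2d+3\}$;
\item[4)] $\{2,\dots,2\}$, $\{1,\dots,1,d,d\}$, $\{2d-3,n-2d+3\}$;
\item[5)] $\{2,\dots,2\}$, $\{1,\dots,1,d,d\}$, $\{2d-1,n-2d+1\}$;
\item[6)] $\{2,\dots,2\}$, $\{1,2,\dots,2,3\}$, $\{n/2,n/2\}$;
\item[7)] $\{2,2,2,2,2,2\}$, $\{1,1,1,3,3,3\}$, $\{6,6\}$.
\end{enumerate}
\end{main}

The numbering is that of \cite{p}. In 4) and 5) formula \eqref{rh} gives
$n=4d-4$, so these two families coincide. In 6) we suppose that $\Pi_2$
contains at least one $2$, since otherwise the passport belongs to 1).

The proof in \cite{p} constructs planar constellations for every $q$ by a
series of surgeries, with many cases, and no shorter proof of the whole
theorem seems to have appeared. Baroni and Petronio \cite{bp} extended the
classification to coverings of any genus by an induction which starts from
Pakovich's result. Wei \cite{w} generalized the assertion about $q>3$ to
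passports in which some partition has at most $q-2$ parts; the recent proof of
this generalization in \cite{wxz} also takes the Laurent case as its base.

Our proof uses one explicit bicolored graph and one operation, the exchange of
ends between two edges, called a switch. For $q=3$, a single switch in this
graph settles all small values of $s$, and a single inequality settles the
other values unless all parts of $\Pi_1$ are equal. A second inequality yields
the exceptions 3)--7) together with their non-realizability. For $q>3$ no
constellation has to be built: switches in a forest allow us to merge
partitions so that the resulting triple is never exceptional. The only outside
result used is the Riemann existence theorem in its standard combinatorial
forms.

Several ingredients are borrowed, although we prove all that we need. The graph
with the longest possible cycle, the distribution of its branches between two
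faces by means of subset sums, and the omission of one white vertex from the
cycle in order to change a parity come from \cite{p}. Merging two partitions
so that their defects add is Lemma 4.2 of \cite{eks}, and it serves in
\cite{bp} to lower the number of branching points. Forests are used to control
the merged partition in \cite{lsxyz}, where the classification of \cite{bp} is
an input. Switches, and their use for joining components, are classical in the
theory of degree sequences \cite{ha}. What we add is the use of a switch to
shorten the cycle (Lemma \ref{basic}) and to avoid all exceptions at once
(Lemma \ref{forest}), and the replacement of the remaining case analysis by
inequalities \eqref{gap} and \eqref{bad}.

Section 2 fixes the terminology and contains two elementary lemmas. Section 3
treats the case $q=3$, and Section 4 deduces from it the case $q>3$.

\section{Preliminaries and notation}

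\subsection{Graphs and coverings}

All graphs below are \emph{bicolored}: every edge has a black end and a white
end. Multiple edges are allowed, and two parallel edges form a cycle. A
\emph{leaf} is a vertex of valency $1$. A graph has \emph{type} $(A,B)$ if the
valencies of its black and white vertices form the partitions $A$ and $B$
respectively. Let $xy$ and $x'y'$ be two edges, with $x$ and $x'$ of the same
color. To \emph{switch} them is to replace them by $xy'$ and $x'y$. This does
not change the type.

We use the following standard facts (see \cite{lz}, Chapter 1).

\begin{enumerate}
\item[(I)] A passport, with its partitions taken in any order, is realizable
if and only if there are permutations $\sigma_1,\dots,\sigma_q\in S_n$ of cycle
types $\Pi_1,\dots,\Pi_q$ which generate a transitive group and satisfy
$\sigma_1\cdots\sigma_q=1$.

\item[(II)] Let a connected graph be embedded in the sphere, and let the
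\emph{degree} of a face be half the length of its boundary walk. If $\alpha$
and $\beta$ are the permutations rotating the edges counterclockwise around
their black and white ends respectively, then the cycle lengths of
$\alpha\beta$ are the degrees of the faces. A passport $(\Pi_1,\Pi_2,\Pi_3)$ is
realizable if and only if there is such a graph of type $(\Pi_1,\Pi_2)$ whose
face degrees form $\Pi_3$.
\end{enumerate}

\subsection{Notation for Laurent passports}

From now on $\Pi$ is a Laurent passport, $r=q-1$, and $\Pi_q=\{s,n-s\}$ with
$s\leq n/2$. Since $v(\Pi_q)=n-2$, we have $n>2$ and
\begin{equation}\label{rh1}
v(\Pi_1)+\dots+v(\Pi_r)=n.
\end{equation}
A partition is \emph{uniform} if it has at least two parts and all its parts
are equal.

For $r=2$, a connected graph $\Gamma$ of type $(\Pi_1,\Pi_2)$ is called a
\emph{$\Pi$-graph}. It has $n$ edges and, by \eqref{rh1}, $n$ vertices. Hence it
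contains exactly one cycle, whose length we denote by $2k(\Gamma)$. A
\emph{branch} of $\Gamma$ consists of an edge with exactly one end on the cycle
and of the tree which this edge separates from the cycle. The \emph{weight} of
a branch is the number of its edges, so the weights add up to $n-2k(\Gamma)$.
We say that $\Gamma$ \emph{realizes} $\Pi$ if it can be embedded in the sphere
with faces of degrees $s$ and $n-s$. By (II), $\Pi$ is realizable if and only
if some $\Pi$-graph realizes it.

\subsection{Two lemmas}

\begin{lemma}\label{faces}
A $\Pi$-graph $\Gamma$ realizes $\Pi$ if and only if $s-k(\Gamma)$ is the total
weight of some, possibly empty, set of its branches.
\end{lemma}

\begin{proof}
The cycle cuts the sphere into two discs. Each branch lies in one of them, and
every distribution of the branches is possible. The boundary walk of a face
passes once along each edge of the cycle and twice along each edge of the
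branches on its side. Thus the degree of the face is $k(\Gamma)$ plus the total
weight of these branches, and the two degrees add up to $n$.
\end{proof}

The second lemma is well known (see \cite{br}).

\begin{lemma}\label{sums}
Suppose that each term of a finite sequence of positive integers is at most $1$
plus the sum of the preceding terms. Then every integer from $0$ to the sum of
the sequence is the sum of a subsequence.
\end{lemma}

\begin{proof}
Use induction on the length. If the sums of subsequences are $0,\dots,W$, then
a new term $u\leq W+1$ supplies $u,\dots,W+u$, which leaves no gap.
\end{proof}

\section{Passports with $r=2$}

Interchanging $\Pi_1$ and $\Pi_2$ if necessary, assume that $\Pi_1$ has at
least as many parts greater than $1$ as $\Pi_2$. The passports 1)--7) are
already written in this order. Let $a_1\geq\dots\geq a_p$ be \emph{all} the
parts of $\Pi_1$, and let $b_1\geq\dots\geq b_m$ be the parts of $\Pi_2$ which
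are greater than $1$. Then $1\leq m\leq p$ and $a_m\geq2$. Formula \eqref{rh1}
says that $p=v(\Pi_2)$, that is,
\begin{equation}\label{count}
p=m+\sum_{j=1}^m(b_j-2).
\end{equation}
Since a cycle contains no leaves, $1\leq k(\Gamma)\leq m$ for every $\Pi$-graph
$\Gamma$.

\begin{lemma}\label{basic}
There is a $\Pi$-graph $\Gamma_m$ with $k(\Gamma_m)=m$ whose branches have
weights
\begin{equation}\label{weights}
\underbrace{1,\dots,1}_{t},\ a_p,\ a_{p-1},\ \dots,\ a_{m+1},
\qquad\text{where}\quad t=\sum_{i=1}^m(a_i-2).
\end{equation}
If $\Gamma_m$ has a branch, then for each $k$, $1\leq k<m$, there is a
$\Pi$-graph $\Gamma_k$ with $k(\Gamma_k)=k$. If $b_1\geq3$, it can be chosen so
that the white vertices of its cycle have valencies $b_1,\dots,b_k$.
\end{lemma}

\begin{proof}
Take a cycle of length $2m$ and join its $j$th white vertex to $b_j-2$ new black
vertices, $1\leq j\leq m$. By \eqref{count} there are now $p$ black vertices.
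Number them beginning with those on the cycle, and raise the valency of the
$i$th one to $a_i$ by attaching white leaves. The resulting graph $\Gamma_m$ has
$n$ edges, and its white valencies greater than $1$ are $b_1,\dots,b_m$. So it
is a $\Pi$-graph, and its weights are \eqref{weights}.

Suppose that $\Gamma_m$ has a branch. Write the cycle as
$x_0x_1\dots x_{2m-1}$, with the branch starting with an edge $x_0y$, and switch
$x_0y$ and $x_{2k}x_{2k-1}$. The new edge $x_0x_{2k-1}$ closes the cycle
$x_0\dots x_{2k-1}$, while the new edge $x_{2k}y$ attaches $y$ to the path
$x_{2k}\dots x_{2m-1}x_0$. Thus the new graph is connected, and we take it for
$\Gamma_k$. If $b_1\geq3$, we may take $x_{2j-2}$ to be the $j$th white vertex
for every $j$, which gives the last assertion.
\end{proof}

\begin{proposition}\label{generic}
If $\Pi$ is not realizable, then $\Pi_1$ is a uniform partition
$\{l,\dots,l\}$, $l\geq2$, and one of the following holds:
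\begin{enumerate}
\item[\rm(a)] $\Pi_1=\Pi_2=\{2,\dots,2\}$;
\item[\rm(b)] $p>m=1$;
\item[\rm(c)] $l=2$, $p>m\geq2$, and $s>m$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\Gamma_m$ has no branches, then (a) holds, and $\Pi_1$ is uniform because
$n>2$. Otherwise $s>m$, since for $s\leq m$ the graph $\Gamma_s$ realizes $\Pi$
by Lemma \ref{faces}. Then $m<s\leq n-s<n-m$, so $s-m$ lies between $0$ and the
sum $n-2m$ of the sequence \eqref{weights}. By Lemma \ref{faces}, this sequence
must violate the hypothesis of Lemma \ref{sums}. In particular $p>m$. Every term
after $a_p$ is at most $a_1\leq t+2\leq 1+t+a_p$, so the violation can occur only
at $a_p$. Therefore
\begin{equation}\label{gap}
a_p\geq t+2=a_1+\sum_{i=2}^m(a_i-2).
\end{equation}
As $a_p\leq a_1$ and the summands $a_i-2$ are nonnegative, all the parts of
$\Pi_1$ equal the same number $l$, and $(m-1)(l-2)=0$. This gives (b) or (c).
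\end{proof}

\begin{lemma}\label{two}
The non-realizable passports in case {\rm(c)} are exactly the passports 3)--7).
\end{lemma}

\begin{proof}
All black vertices have valency $2$. Hence in any $\Pi$-graph $\Gamma$ the
branches start at white vertices, and the edges of a branch are paired by their
black ends. So all weights are even, and $\Gamma$ can realize $\Pi$ only if
$k(\Gamma)\equiv s\pmod2$. If $s\equiv m\pmod 2$, then $\Pi$ is realized by
$\Gamma_m$, all of whose weights equal $2$.

Let $s\equiv m-1\pmod2$, and consider any $\Pi$-graph with $k(\Gamma)=m-1$.
Outside its cycle there is exactly one white vertex which is not a leaf. If
$b\geq b_m$ is its valency, then the branch containing it has weight $2b$, and
all other branches have weight $2$. The possible degrees of the face containing
this branch are therefore
\[
m-1+2b,\quad m+1+2b,\quad\dots,\quad n-m+1.
\]
Both $s$ and $n-s$ have the parity of these numbers, and $s\leq n-s<n-m$. So
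$\Gamma$ realizes $\Pi$ if and only if $n-s\geq m-1+2b$. Since $p>m$, we have
$b_1\geq3$ by \eqref{count}, and Lemma \ref{basic} provides a graph with $b=b_m$.
Consequently, graphs with $k(\Gamma)\geq m-1$ all fail to realize $\Pi$ if and
only if
\begin{equation}\label{bad}
s\equiv m-1\pmod2\qquad\text{and}\qquad n-s\leq m-3+2b_m.
\end{equation}

Let us solve \eqref{bad}. Since $p=n/2\leq n-s$, formulas \eqref{count} and
\eqref{bad} imply
\[
1\leq\sum_{j=1}^m(b_j-2)\leq2(b_m-2)+1.
\]
If $b_m=2$, the sum equals $1$. If $b_m\geq3$, each summand is at least
$b_m-2\geq1$, so either $m=2$ and $b_1\leq b_2+1$, or $m=3$ and $b_1=b_2=b_3=3$.
This gives the first column of the table below, where $d\geq3$. The second
column follows from \eqref{count}, and $n-s$ is the only integer of the parity
of $m-1$ in the interval $[\,n/2,\ m-3+2b_m]$.
\[
\begin{array}{c|c|c|c|c}
b_1,\dots,b_m & n/2 & m-3+2b_m & \{s,n-s\} & \text{passport}\\ \hline
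d,\ d-1     & 2d-3 & 2d-3 & \{2d-3,2d-3\} & 3)\\
d,\ d       & 2d-2 & 2d-1 & \{2d-3,2d-1\} & 4),\ 5)\\
3,2,\dots,2 & m+1  & m+1  & \{m+1,m+1\}   & 6)\\
3,3,3       & 6    & 6    & \{6,6\}       & 7)
\end{array}
\]
Thus every non-realizable passport in case (c) is among 3)--7).

Conversely, the table shows that the passports 3)--7) satisfy (c) and
\eqref{bad}. By parity, a graph $\Gamma$ realizing one of them would have
$k(\Gamma)\leq m-3$. Then $m\geq4$, and the passport is 6). But in this case
$\Gamma$ has only one leaf, hence only one branch, and so one of its faces has
degree $k(\Gamma)<n/2$. This contradicts $\Pi_3=\{n/2,n/2\}$.
\end{proof}

\begin{theorem}\label{three}
A Laurent passport with $r=2$ is realizable if and only if it is not one of the
passports 1)--7).
\end{theorem}

\begin{proof}
By Proposition \ref{generic} and Lemma \ref{two}, it remains to check that the
non-realizable passports in cases (a) and (b) are exactly 2) and 1).

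In case (a) every $\Pi$-graph is a cycle of length $n$, which realizes $\Pi$ if
and only if $s=n/2$.

By \eqref{count}, case (b) consists of the passports with $\Pi_1=\{l,\dots,l\}$
and $\Pi_2=\{1,\dots,1,d\}$, where $d=p+1\geq3$. All white vertices but one are
leaves. So every $\Pi$-graph has a cycle of length $2$, with $l-2$ branches of
weight $1$ at its black vertex and $p-1$ branches of weight $l$ at its white
vertex. By Lemma \ref{faces}, $\Pi$ is realizable if and only if $s=1+i+jl$ with
$0\leq i\leq l-2$ and $0\leq j\leq p-1$. Since $n=pl$, this means that
$l\nmid s$.
\end{proof}

\section{Passports with $r>2$}

\begin{lemma}\label{forest}
Let $A$ and $B$ be partitions of $n$ with positive defects such that
$v(A)+v(B)<n$. Then there is a non-uniform partition $M$ of $n$ with
$v(M)=v(A)+v(B)$ such that every permutation of cycle type $M$ is a product
$\alpha\beta$ of permutations of cycle types $A$ and $B$.
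\end{lemma}

\begin{proof}
Graphs of type $(A,B)$ exist: match the $n$ black half-edges with the $n$ white
ones arbitrarily. Each has $n$ edges and $2n-v(A)-v(B)>n$ vertices. Choose such a
graph $F$ with the fewest components. If $F$ contained a cycle, then, having more
vertices than edges, it would be disconnected. Switching an edge of the cycle
with an edge of another component would unite the two components, because the
first stays connected when an edge of its cycle is removed. So $F$ is a forest,
and it consists of $n-v(A)-v(B)$ trees. The numbers of edges in these trees form
a partition $M$ of $n$ with $v(M)=v(A)+v(B)$.

Suppose that $M$ is uniform. Take a leaf $x$ of $F$. Since both defects are
positive, there is a vertex $x'$ of the same color which is not a leaf. We may
assume that $x$ and $x'$ lie in different trees, for otherwise any vertex of this
color in another tree can replace one of them. Switch the edge $xy$ at $x$ with
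an edge $x'y'$ at $x'$. The effect is to exchange the single vertex $x$ with the
subtree on the $x'$ side of $x'y'$, and this subtree has at least one edge. So
one tree grows and another shrinks, while the number of trees is unchanged.
Thus we may assume that $M$ is not uniform.

Finally, embed each tree in a sphere. It has a single face, whose degree is its
number of edges. By (II), the rotations $\alpha$ and $\beta$ of the edges of $F$,
which have cycle types $A$ and $B$, have a product of cycle type $M$. Every other
permutation of this type is obtained by conjugation.
\end{proof}

\begin{theorem}\label{many}
All Laurent passports with $r>2$ are realizable.
\end{theorem}

\begin{proof}
By \eqref{rh1} we may renumber $\Pi_1,\dots,\Pi_r$ so that $v(\Pi_r)\leq n/3$.
Then $\Pi_r$ has more than $n/2$ parts, so one of them equals $1$. It also has a
part greater than $1$, and hence is not uniform.

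Since $v(\Pi_1)+\dots+v(\Pi_{r-1})<n$, we can use Lemma \ref{forest} to merge
$\Pi_1$ with $\Pi_2$, and then to merge the result successively with the
remaining $\Pi_i$, $i\leq r-1$. We obtain a non-uniform partition $M$ with
$v(M)=n-v(\Pi_r)$ such that every permutation of cycle type $M$ is a product
$\sigma_1\cdots\sigma_{r-1}$ of permutations of cycle types
$\Pi_1,\dots,\Pi_{r-1}$.

Neither $M$ nor $\Pi_r$ is uniform, so the Laurent passport $(M,\Pi_r,\Pi_q)$ is
realizable by Proposition \ref{generic}. Let $\sigma,\sigma_r,\sigma_q$ be the
permutations given by (I), and write $\sigma=\sigma_1\cdots\sigma_{r-1}$ as
above. Then $\sigma_1\cdots\sigma_q=1$, and the group generated by
$\sigma_1,\dots,\sigma_q$ is transitive because it contains $\sigma$, $\sigma_r$
and $\sigma_q$. By (I), $\Pi$ is realizable.
\end{proof}

Theorems \ref{three} and \ref{many} together give the theorem stated in the
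introduction.

\end{document}
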